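# Infinitesimal invariance for the 2D Euler equations by symmetry alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grotto and Peccati showed that homogeneous completely random measures with finite variance are infinitesimally invariant for the Euler equations in a bounded planar domain. We give a one-page proof, consisting of one differentiation and two applications of bounded convergence. Apart from the continuity of the stochastic integrals in the statement, it uses only that the law of the measure is unchanged by area-preserving diffeomorphisms. The theorem therefore holds without independence.

## 1. Introduction

### Previous results

On the torus, Albeverio, Ribeiro de Faria and Høegh-Krohn [1] proved infinitesimal invariance of the Gaussian energy–enstrophy measures. Also on the torus, Boldrighini and Frigio [3] found a class of infinitely divisible solutions of the stationary Hopf equation, which expresses invariance through characteristic functionals. Albeverio and Ferrario [2] survey the Gaussian and Poisson cases. Flandoli [5] gave a meaning to the Euler nonlinearity for white noise using the symmetrized kernel of Delort [4] and Schochet [11].

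The general result on bounded domains is the main theorem of Grotto and Peccati [6, §3.2]. It covers any sum of a constant, a white noise and an independent compensated Poisson measure, under moment conditions on the jumps. Theirs is the only proof of that statement I know. It has five parts:

- The Gaussian term is treated by Malliavin integration by parts and a cyclic identity for Laplace eigenfunctions.
- The Poisson term is treated by the bivariate Mecke formula.
- The mixed term needs a further eigenfunction computation.
- A spectral approximation passes to general test functions.
- The constant is treated separately.

### What is new

We replace all five parts by one argument, in which no expectation is computed. It works directly for every cylinder observable and never decomposes the measure. Unlike an approach through the Hopf equation, it needs no Lévy–Khintchine formula and no Fourier argument to pass from exponentials to general observables. It also proves more: Theorem 1 assumes neither independence nor infinite divisibility.

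The idea is as follows. Transport by a fixed divergence-free field $v$ preserves the law of the vorticity $M$. The difficulty with Euler's equations is that the velocity depends on $M$. But suppose the velocity is $M(B)\,v$, where $v$ vanishes on the set $B$. Then the transport does not change the coefficient $M(B)$, so this dependence is harmless. The Biot–Savart law is a limit of sums of such velocities.

Invariance under a fixed transport is well known. It is the motivating heuristic of [6, §1.1], although the proof there does not use it. Its infinitesimal form for white noise is stated in [8, Proposition 5.2]. Splitting Euler's equations into pieces that conserve their own coefficients appears, in Fourier variables, in McLachlan's integrator [10]. Cutting off the Green function near the diagonal is standard for point vortices [9]. The new step is the splitting in physical space, which turns the heuristic into a proof.

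One formula in [6] needs correcting. The symmetrized kernel is printed there in a form that presumes the Biot–Savart kernel is antisymmetric. This holds on the torus but fails in a disc. We use the kernel that actually gives the weak Euler equation. The Appendix shows that the statement would be false with the printed formula.

## 2. Setting and statement

### The kernel

Let $D\subset\mathbb R^2$ be a bounded connected open set with smooth boundary, and let $G$ be the Dirichlet Green function of $-\Delta$. We use its textbook properties. It is symmetric and positive, $G(x,y)\to0$ as $x\to\partial D$ for fixed $y$, and

$$
G(x,y)=-\frac1{2\pi}\log|x-y|+R(x,y),
$$

where $R$ is smooth on $D^2$ and harmonic in each variable. Moreover,

$$
R\text{ and }\nabla_xR\text{ are bounded on }S\times D\text{ for every compact }S\subset D. \tag{1}
$$

Indeed, $R(x,\cdot)$ has boundary values $\frac1{2\pi}\log|x-\cdot|$. The maximum principle bounds it uniformly for $x$ near $S$, and the interior gradient estimate for harmonic functions then bounds $\nabla_xR$.

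The Biot–Savart kernel is $K(x,y)=\nabla_x^\perp G(x,y)$, where $\nabla^\perp=(-\partial_2,\partial_1)$. For real $\varphi\in C_c^\infty(D)$, a smooth solution of Euler's equations satisfies

$$
\frac d{dt}\int\varphi\,\omega=\iint K(x,y)\cdot\nabla\varphi(x)\,\omega(x)\omega(y)\,dx\,dy=\iint H_\varphi(x,y)\,\omega(x)\omega(y)\,dx\,dy,
$$

with the symmetrized kernel (compare [7])

$$
H_\varphi(x,y)=\tfrac12\big[K(x,y)\cdot\nabla\varphi(x)+K(y,x)\cdot\nabla\varphi(y)\big]. \tag{2}
$$

The function $H_\varphi$ is bounded. The contribution of $R$ is bounded by (1), and the logarithm contributes at most $|\nabla\varphi(x)-\nabla\varphi(y)|/(4\pi|x-y|)$ in absolute value.

### The random vorticity

We make two assumptions, writing $M(A)=M(1_A)$.

**(I) Integrals.** There are bounded linear maps $M:L^2(D)\to L^2(\mathbb P)$ and $I:L^2(D^2)\to L^2(\mathbb P)$, between real $L^2$ spaces, with $I(1_{A\times B})=M(A)M(B)$ for all disjoint Borel sets $A,B\subset D$.

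**(S) Symmetry.** For every area-preserving diffeomorphism $\Phi$ of $D$, the families $(M(u\circ\Phi))_{u\in L^2(D)}$ and $(M(u))_{u\in L^2(D)}$ have the same finite-dimensional laws.

The functions $1_{A\times B}$ with $A\cap B=\emptyset$ span a dense subspace of $L^2(D^2)$. By linearity and continuity, (I) therefore gives

$$
I(h)=I(h^{\mathsf T}),\qquad I(u\otimes1_B)=M(u)M(B)\quad\text{if }u=0\text{ on }B, \tag{3}
$$

where $h^{\mathsf T}(x,y)=h(y,x)$.

**The measures of [6] satisfy (I) and (S).** These measures, denoted $M\sim[a,q,\nu]$, are

$$
M(A)=a|A|+\sqrt q\,W(A)+P(A).
$$

Here $W$ is white noise, and $P$ is an independent compensated Poisson measure whose jump intensity $\nu$ has finite first and second absolute moments. Values of $M$ on disjoint sets are independent, and the law of $M(A)$ depends only on $|A|$. This gives (S) for simple functions, and then for all of $L^2(D)$ by continuity.

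Property (I) is the usual construction of the single and double stochastic integrals, which we recall. The centred measure $M_0=M-a\,dx$ satisfies $\mathbb E M_0(u)^2=\sigma^2\|u\|_2^2$, where $\sigma^2=q+\int\gamma^2\,d\nu(\gamma)$. For disjoint sets $A_i$ and $h=\sum_{i\ne j}h_{ij}1_{A_i\times A_j}$, one sets $I(h)=\sum_{i\ne j}h_{ij}M(A_i)M(A_j)$. To bound this we may take $h$ symmetric, and then

$$
I(h)=a^2\iint h+2a\,M_0\Big(\int h(\cdot,y)\,dy\Big)+\sum_{i\ne j}h_{ij}M_0(A_i)M_0(A_j).
$$

The last sum has second moment $2\sigma^4\|h\|_2^2$, so $I$ extends boundedly to $L^2(D^2)$. (The definition of $I$ in [6] has an extra factor $2$, which does not affect the theorem.)

### The theorem

A *cylinder observable* is a random variable

$$
F=f(X),\qquad X=(M(\varphi_1),\dots,M(\varphi_n)),
$$

with real $\varphi_k\in C_c^\infty(D)$ and $f\in C_b^\infty(\mathbb R^n;\mathbb C)$. The Euler generator is

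$$
\mathcal AF=\sum_{k=1}^n\partial_kf(X)\,I(H_{\varphi_k}).
$$

Let $\mathcal H$ be the complex $L^2$ space of the $\sigma$-field generated by $M$. Equivalently, it is the $L^2$ space of the law of $M$.

**Theorem 1.** *Assume (I) and (S). Then $\mathbb E[\mathcal AF]=0$ for every cylinder observable $F$. Moreover, $\mathcal A$ is a well-defined, densely defined, skew-symmetric operator on $\mathcal H$. In particular, this holds for every $M\sim[a,q,\nu]$.*

## 3. Proof

Fix $f,\varphi_1,\dots,\varphi_n$, and let $S$ be the union of the supports of the $\varphi_k$. For a Borel kernel $V:D^2\to\mathbb R^2$, put

$$
h_k^V(x,y)=\tfrac12\big[V(x,y)\cdot\nabla\varphi_k(x)+V(y,x)\cdot\nabla\varphi_k(y)\big].
$$

Whenever these functions are bounded, put

$$
\Lambda(V)=\sum_k\mathbb E\big[\partial_kf(X)\,I(h_k^V)\big].
$$

We must show that $\Lambda(K)=0$. The functional $\Lambda$ is linear. Since $\nabla f$ is bounded and $I$ is continuous on $L^2(D^2)$,

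$$
\Lambda(V_m)\to\Lambda(V)\quad\text{if, for each }k,\ h_k^{V_m}\to h_k^V\text{ a.e. with a uniform bound.} \tag{4}
$$

**Step 1.** *$\Lambda(V)=0$ if $V(x,y)=v(x)1_B(y)$, where $v\in C_c^\infty(D;\mathbb R^2)$ is divergence-free and vanishes on the Borel set $B$.*

The flow $\Phi_t$ of $v$ preserves area and fixes every point of $B$, so $1_B\circ\Phi_t=1_B$. Let $X_t=(M(\varphi_k\circ\Phi_t))_k$. By (S),

$$
\mathbb E\big[f(X_t)\,M(B)\big]\quad\text{does not depend on }t. \tag{5}
$$

As $t\to0$, we have $(\varphi_k\circ\Phi_t-\varphi_k)/t\to v\cdot\nabla\varphi_k$ uniformly. Hence $(X_t-X)/t\to Y:=(M(v\cdot\nabla\varphi_k))_k$ in $L^2(\mathbb P)$. It follows that

$$
\frac{f(X_t)-f(X)}t=\frac{X_t-X}t\cdot\int_0^1\nabla f\big(X+s(X_t-X)\big)\,ds\ \longrightarrow\ Y\cdot\nabla f(X)
$$

in $L^2(\mathbb P)$, because the integral is bounded and tends to $\nabla f(X)$ in probability. Differentiating (5) thus gives

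$$
\sum_k\mathbb E\big[\partial_kf(X)\,Y_k\,M(B)\big]=0.
$$

By (3), $Y_kM(B)=I(h_k^V)$. So this equation says $\Lambda(V)=0$.

**Step 2.** *$\Lambda(V)=0$ if $V=\eta(G)K$ with $\eta\in C_c^\infty((0,\infty))$.*

Set $V=0$ on the diagonal. Since $G\to\infty$ there, $V$ vanishes near each point $(y,y)\in D^2$ and is smooth on $D^2$. For fixed $y$, the field $V(\cdot,y)$ is divergence-free, since $\nabla_xG\cdot\nabla_x^\perp G=0$ and $\operatorname{div}\nabla^\perp=0$. It has compact support, since $G(\cdot,y)\to0$ at $\partial D$. Also, $V$ is bounded on $S\times D$. Indeed, by (1), on that set $\eta(G)\ne0$ forces $|x-y|\ge c$ for some $c>0$, and then $K$ is bounded.

For each $m$, partition $D$ into finitely many nonempty Borel cells $B$ of diameter at most $1/m$, and choose points $y_B\in B$. Form the Riemann sum

$$
V_m(x,y)=\sum_{B:\ V=0\text{ on }B\times B}V(x,y_B)\,1_B(y).
$$

Step 1 applies to each term, so $\Lambda(V_m)=0$. Given $y$, the cell containing $y$ occurs in the sum for all large $m$, because $V$ vanishes near $(y,y)$. Hence $V_m\to V$ pointwise. On $S\times D$ we also have $|V_m|\le\sup_{S\times D}|V|$. Now (4) gives $\Lambda(V)=0$.

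**Step 3.** *$\Lambda(K)=0$.*

Choose $\eta_m\in C_c^\infty((0,\infty))$ with $0\le\eta_m\le1$ and $\eta_m\to1$ pointwise. Since $G$ is symmetric,

$$
h_k^{\eta_m(G)K}=\eta_m(G)\,H_{\varphi_k}.
$$

Off the diagonal, this converges boundedly to $H_{\varphi_k}=h_k^K$. By Step 2 and (4),

$$
\mathbb E[\mathcal AF]=\Lambda(K)=0.
$$

**Skew-symmetry.** This follows in the standard way, as in [6]. If $F_1,F_2$ are cylinder observables, so is $F_1\overline{F_2}$. The product rule gives

$$
0=\mathbb E\big[\mathcal A(F_1\overline{F_2})\big]=\langle\mathcal AF_1,F_2\rangle_{\mathcal H}+\langle F_1,\mathcal AF_2\rangle_{\mathcal H}. \tag{6}
$$

Cylinder observables are dense in $\mathcal H$. Indeed, countably many variables $M(\varphi_j)$ generate the $\sigma$-field up to null sets. Functions of finitely many of them are dense by martingale convergence, and $C_c^\infty(\mathbb R^n)$ is dense in $L^2$ of any probability measure on $\mathbb R^n$.

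Finally, $\mathcal AF\in\mathcal H$ by (I). If $F_1=0$ almost surely, then (6) and density give $\mathcal AF_1=0$. So $\mathcal AF$ does not depend on the representation of $F$. ∎

## 4. Further cases covered

**Fields without independence.** The following fields satisfy (I) and (S), but are not completely random.

- *A fixed number of vortices.* Take $M=\sum_{i=1}^N\gamma_i\delta_{x_i}$, with fixed nonzero $\gamma_i$ and independent uniform points $x_i$. Here $I(h)=\sum_{i\ne j}\gamma_i\gamma_jh(x_i,x_j)$. As in [6], the generator contains no self-interaction.
- *White noise with zero total circulation.* Take $M=W-Z\,dx$ with $Z=W(D)/|D|$. For symmetric $h$, we have $I(h)=I_W(h)-2Z\,W(\int h(\cdot,y)\,dy)+Z^2\iint h$, where $I_W$ is the double integral of $W$.

**The torus.** The same proof applies with $\eta\in C_c^\infty(\mathbb R)$, since there is no boundary to avoid.

## Appendix. The formula for the kernel

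This appendix is not used in the proof of Theorem 1.

In [6, (3.1)], the symmetrization of $K(x,y)\cdot\nabla\varphi(x)$ is written as

$$
H^*_\varphi(x,y)=\tfrac12\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot K(x,y),
$$

on the ground that $K(y,x)=-K(x,y)$. When that identity holds, $H_\varphi^*$ equals (2). The next proposition shows that on a bounded domain the theorem must be read with (2).

**Proposition 2.** *Let $D$ be the unit disc and $M=W$. If $H_\varphi$ is replaced by $H^*_\varphi$ in the definition of $\mathcal A$, then $\mathbb E[\mathcal A\sin W(\varphi)]\ne0$ for some $\varphi\in C_c^\infty(D)$.*

*Proof.* In the disc,

$$
R=\frac1{4\pi}\log N,\qquad N(x,y)=1-2x\cdot y+|x|^2|y|^2.
$$

In particular, $H_\varphi^*$ is bounded. For $h\in L^2(D^2)$,

$$
\mathbb E\big[\cos(W(\varphi))\,I(h)\big]=-e^{-\|\varphi\|_2^2/2}\iint h(x,y)\varphi(x)\varphi(y)\,dx\,dy.
$$

For $h=1_{A\times B}$ with $A,B$ disjoint, this follows by differentiating $\mathbb E\cos W(u)=e^{-\|u\|_2^2/2}$ at $u=\varphi$ in the directions $1_A$ and $1_B$. The general case follows by density. It therefore suffices to find $\varphi$ for which

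$$
T(\varphi):=\iint H_\varphi^*\,(\varphi\otimes\varphi)=\frac14\iint\big[\varphi(y)\nabla(\varphi^2)(x)-\varphi(x)\nabla(\varphi^2)(y)\big]\cdot K(x,y)\,dx\,dy
$$

is nonzero.

In the sense of distributions, $\operatorname{div}_xK=0$, and the logarithmic part of $G$ contributes nothing to $\operatorname{div}_yK$. Hence

$$
b:=\operatorname{div}_yK=\partial_{x_1}\partial_{y_2}R-\partial_{x_2}\partial_{y_1}R=\frac{2(1-x\cdot y)(x_1y_2-x_2y_1)}{\pi N^2}.
$$

Integration by parts gives

$$
T(\varphi)=\frac14\iint\varphi(x)\varphi(y)^2\,b(x,y)\,dx\,dy.
$$

Choose nonzero test functions $\alpha,\beta\ge0$ with small disjoint supports near $(\frac12,0)$ and $(0,\frac12)$ respectively. Then $b>0$ on $\operatorname{supp}\alpha\times\operatorname{supp}\beta$. In the polynomial $s\mapsto T(\alpha+s\beta)$, the coefficient of $s^2$ is $\frac14\iint\alpha(x)\beta(y)^2b(x,y)\,dx\,dy>0$. So $T(\alpha+s\beta)\ne0$ for some real $s$. ∎
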